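\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage{caption,subcaption}

\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\st}{\mathord{\star}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bin}{bin}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{oprob}[thm]{Open Problem}

\journal{}

\begin{document}
\begin{frontmatter}

\title{On the Complexity of Towers of Subsequences\\ and the Height of Binary Towers of Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A tower between two languages is a chain of words, ordered by the subsequence relation, whose members come from the two languages in turn. The maximal height of a tower measures how many differences of upward closed sets are needed to separate the languages. For finite automata, one can decide in polynomial time whether this height is finite. We prove that comparing it with a given number is NEXPTIME-complete, already for a piecewise testable language given by a DFA and its complement. Hence no polynomial-time algorithm computes the level of a regular language in the Boolean hierarchy over existential first-order logic. Over a fixed alphabet, the problem is NP-complete for two automata, and it remains NEXPTIME-complete for an NFA and its complement. We also show that every separator with the least number of differences may need a term of doubly exponential size. Finally, we construct binary NFAs with $n_1$ and $n_2$ states that have a tower of prefixes of height $2^{(1-o(1))(n_1+n_2)}$ and no infinite one, provided that $\min(n_1,n_2)$ grows faster than $\log(n_1+n_2)$. The exponent is asymptotically optimal. In this range, it answers a question of Holub, Masopust and Thomazo.
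\end{abstract}

\begin{keyword}
  Automata \sep alternating towers \sep piecewise testable languages \sep Boolean hierarchy \sep computational complexity
  \MSC[2020] 68Q45 \sep 68Q17
\end{keyword}

\end{frontmatter}

\section{Introduction}
  A \emph{tower} between languages $K$ and $L$ is a list of words, taken from $K$ and $L$ in turn, in which each word is obtained from the previous one by inserting letters. Its height is the length of the list. Two regular languages can be separated by a piecewise testable language exactly when they have no infinite tower~\cite{CMM}. For nondeterministic finite automata (NFAs), this condition can be tested in polynomial time~\cite{CMM,PRZ}, and it is PTIME-complete~\cite{Masopust}.

  When a separator exists, the highest tower tells how complicated the separator has to be. Its height governs the number of rounds in the construction of separators studied by Holub, Jir\'askov\'a and Masopust~\cite{HJM}. It also determines the least $h$ for which some separator has the form $U_1\setminus(U_2\setminus(\cdots\setminus U_h))$, where each $U_i$ is closed under inserting letters. For a language and its complement, this number is the \emph{level} of the language in the Boolean hierarchy over existential first-order logic, that is, over level $1/2$ of the Straubing--Th\'erien hierarchy~\cite{SW}; see also~\cite{CPP}.

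  Earlier work concerns mainly how large the height can be. Stern~\cite{Stern} gave an exponential bound for a deterministic automaton (DFA) and its complement. Holub, Masopust and Thomazo~\cite{HMT} proved the bound $O(n^{|\Sigma|})$ for two $n$-state NFAs over $\Sigma$, showed that it is tight for fixed alphabets, and built exponentially high towers over growing alphabets. Less is known about finding the height for given automata. Schmitz and Wagner~\cite{SW} showed that each \emph{fixed} level is decidable in NL for DFAs, and Gla{\ss}er, Schmitz and Selivanov~\cite{GSS} did the same for several other Boolean hierarchies. For computing the level, the best bound we know of is exponential space, stated for a fixed alphabet~\cite{SW}.

  We determine the complexity of this problem. Theorem~\ref{thm:upper} places the comparison of the height with a given number in NEXPTIME, and in NP if the alphabet is fixed. Theorem~\ref{thm:np} gives NP-hardness for two letters. Our main result, Theorem~\ref{thm:main}, states that the problem is NEXPTIME-complete already for a piecewise testable language given by a DFA and its complement. Thus piecewise testability of a DFA language is decidable in NL~\cite{SW}, while its level provably cannot be computed in polynomial time. Theorem~\ref{thm:nfa} gives the same lower bound for a binary NFA and its complement.

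  The construction also bounds the size of optimal separators. By Theorem~\ref{thm:size}, there are DFAs for which every expression of the above form with the least $h$ contains a term $U_i$ that needs doubly exponentially many states, even as an NFA.

  We then turn to \emph{towers of prefixes}. For NFAs with $n=n_1+n_2$ states in total and no infinite tower of prefixes, the height is less than $2^{n-1}$, and this is tight up to a constant factor over growing alphabets~\cite{HMT}. Over two letters, the known lower bound is $2^{\Omega(\sqrt{n/\log n})}$, and the second of the two open problems of~\cite{HMT} asks for the tight bound over a fixed alphabet. Theorem~\ref{thm:prefix} shows that two letters suffice for the height $2^{n-o(n)}$, as long as both automata have more than logarithmically many states. We do not address the first open problem of~\cite{HMT}, which concerns the extremal height of towers of subsequences over growing alphabets.

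  Table~\ref{tab} collects the results. Two questions that they leave are stated as Open Problems~\ref{op1} and~\ref{op2}.

  \begin{table*}
    \centering
    \renewcommand{\arraystretch}{1.3}
    \begin{subtable}{0.56\linewidth}
      \centering
      \begin{tabular}{l|c|c}
        & fixed $|\Sigma|\ge2$ & $\Sigma$ in the input\\\hline\hline
        two NFAs or two DFAs & NP & NEXPTIME\\
        DFA and its complement & NP & NEXPTIME\\
        NFA and its complement & NEXPTIME & NEXPTIME
      \end{tabular}
      \caption{Existence of a tower of a given height; all entries are complete}
    \end{subtable}\hfill
    \begin{subtable}{0.42\linewidth}
      \centering
      \begin{tabular}{l|c}
        & height\\\hline\hline
        upper bound~\cite{HMT} & $2^{n-1}$\\
        lower bound~\cite{HMT} & $2^{\Omega(\sqrt{n/\log n})}$\\
        Theorem~\ref{thm:prefix} & $2^{n-O(\sqrt{n\log n})}$
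      \end{tabular}
      \caption{Prefixes, two binary NFAs with $n/2$ states each}
    \end{subtable}
    \caption{Overview of the results}
    \label{tab}
  \end{table*}

\section{Preliminaries}
  We write $[i,j]$ for the set $\{i,i+1,\dots,j\}$, $\eps$ for the empty word, and $\overline{L}$ for the complement of $L\subseteq\Sigma^*$. Logarithms are binary. An NFA may have several initial states. A state is \emph{active} after a word if some path labeled by this word leads to it from an initial state. Hardness refers to polynomial-time many-one reductions.

  We write $u\preq v$ if $u$ can be obtained from $v$ by deleting letters. The downward closure of $L$ is $\down L=\{u\mid u\preq v \text{ for some } v\in L\}$, and the upward closure $\up L$ is defined dually. A language is \emph{piecewise testable} if it is a finite Boolean combination of languages $\up\{u\}$. By Higman's lemma, every upward closed language is a finite union of such languages.

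  A \emph{tower between $K$ and $L$ starting in $K$} is a sequence $w_1\preq w_2\preq\dots\preq w_h$ with $w_i\in K$ for odd $i$ and $w_i\in L$ for even $i$. Its \emph{height} is $h$. Infinite towers, and towers starting in $L$, are defined in the same way. In a \emph{tower of prefixes}, each word must be a prefix of the next one. Let $\hgt(K,L)$ be the supremum of the heights of towers starting in $K$, and let
  \[
    \lev(L)=\hgt(L,\overline L)
  \]
  be the \emph{level} of $L$. In~\cite{HMT}, a tower may start in either language, so the maximal height there is the larger of $\hgt(K,L)$ and $\hgt(L,K)$. This makes no difference to our results. Indeed, the languages built in our reductions do not contain $\eps$, and since $\eps$ can be put in front of any tower,
  \begin{equation}\label{eq:compl}
    \lev(\overline L)=\lev(L)+1\qquad\text{whenever }\eps\notin L.
  \end{equation}

  A \emph{difference representation} of a language $S$ is a chain $U_1\supseteq\dots\supseteq U_h$ of upward closed languages, its \emph{terms}, such that $S=U_1\setminus(U_2\setminus(\cdots\setminus U_h))$. The \emph{rank} of a word is the number of terms containing it. Thus $S$ consists of the words of odd rank, and the rank strictly increases along every tower between $S$ and $\overline S$. The next lemma is standard; for $L=\overline K$, see~\cite{SW,CPP}.

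  \begin{lem}\label{lem:diff}
    We have $\hgt(K,L)\le h$ if and only if some language that contains $K$ and is disjoint from $L$ has a difference representation with $h$ terms. If $K$ and $L$ have $n$-state NFAs, then the terms can be chosen to have NFAs with at most $n^h$ states.
  \end{lem}
  \begin{proof}
    Given such a representation, the $i$th word of a tower starting in $K$ has rank at least $i$, so $\hgt(K,L)\le h$. Conversely, put $U_0=\Sigma^*$, and let $U_i$ be $\up(U_{i-1}\cap K)$ for odd $i$ and $\up(U_{i-1}\cap L)$ for even $i$. Then $U_i$ is the upward closure of the set of last words of towers of height $i$ starting in $K$. Hence $U_{h+1}=\emptyset$. By definition, a word of $K$ cannot have even rank, and a word of $L$ cannot have odd rank. An NFA for an upward closure is obtained by adding self-loops, so $n^i$ states suffice for $U_i$.
  \end{proof}

  In particular, $\lev(L)$ is the least number of terms in a difference representation of $L$, and it is finite exactly when $L$ is piecewise testable.

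\section{Upper bound on the complexity of the height}
  We do not try to guess the words of a tower. Instead, we guess a downward closed set for each of them. An \emph{atom} is a language $\{a,\eps\}$ with $a\in\Sigma$, or a language $\Gamma^*$ with $\Gamma\subseteq\Sigma$. A \emph{product} is a finite concatenation of atoms, as in~\cite{ACBJ}. Given $n$, we assign the \emph{weight} $1$ to $\{a,\eps\}$ and the weight $(2n)^{|\Gamma|}$ to $\Gamma^*$. The weight of a product is the sum of the weights of its atoms. The weights and the next lemma adapt the factorization argument of~\cite[Theorem~1]{HMT}.

  \begin{lem}\label{lem:prod}
    Let $\A$ be an NFA with at most $n$ states, let $P$ be a product, and let $w\in P\cap L(\A)$. There is a product $P'$ with $w\in P'\subseteq\down(P\cap L(\A))$ such that either $P'=P$, or $P'$ has smaller weight than $P$.
  \end{lem}
  \begin{proof}
    Factorize $w$ along the atoms of $P$, and cut an accepting path of $w$ into the corresponding segments. We keep an atom $\{a,\eps\}$ if its factor is $a$, and drop it otherwise.

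    Consider an atom $\Gamma^*$, and restrict $\A$ to the transitions under $\Gamma$. The segment passes through $r\le n$ strongly connected components of the restriction, moving from one to the next under letters $a_1,\dots,a_{r-1}$. Let $\Gamma_j$ be the set of labels of transitions inside the $j$th component. If some $\Gamma_j$ equals $\Gamma$, we keep the atom. Otherwise, we replace it by
    \[
      \Gamma_1^*\{a_1,\eps\}\Gamma_2^*\cdots\{a_{r-1},\eps\}\Gamma_r^*,
    \]
    which has weight at most $n(2n)^{|\Gamma|-1}+n-1<(2n)^{|\Gamma|}$.

    The resulting product $P'$ contains $w$. Each state of the $j$th component lies on a closed path whose set of labels is $\Gamma_j$. Inserting enough such paths into the accepting path, we can embed any given word of $P'$ into a word of $P\cap L(\A)$.
  \end{proof}

  \begin{thm}\label{thm:upper}
    Given NFAs for $K$ and $L$ and a number $h$ in binary, deciding whether $\hgt(K,L)\ge h$ is in NEXPTIME, and it is in NP for every fixed alphabet. Given an NFA for $L$, deciding whether $\lev(L)\ge h$ is in NEXPTIME.
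  \end{thm}
  \begin{proof}
    Let the NFAs have at most $n$ states, and put $M=(2n)^{|\Sigma|}$. Let $L_i$ be $K$ for odd $i$ and $L$ for even $i$. We claim that $\hgt(K,L)\ge h$ if and only if there are products $P_0,\dots,P_h$ of weight at most $M$ such that
    \begin{equation}\label{eq:prod}
      P_{i-1}\subseteq\down(P_i\cap L_i)\qquad\text{for all } i\in[1,h].
    \end{equation}
    Given a tower $w_1,\dots,w_h$, start with $P_h=\Sigma^*$, and obtain $P_{i-1}$ from $P_i$ and $w_i$ by Lemma~\ref{lem:prod}. Products are downward closed, so $P_{i-1}$ contains $w_{i-1}$, and we can continue. Conversely, given the products, start with $w_0=\eps\in P_0$, and use~\eqref{eq:prod} to choose $w_i\in P_i\cap L_i$ with $w_{i-1}\preq w_i$.

    In the first construction, the product changes in at most $M$ steps. If $h\ge 2M+2$, then two consecutive steps leave some product $P$ unchanged. Then $P\subseteq\down(P\cap K)$ and $P\subseteq\down(P\cap L)$, which gives towers of every height. We may therefore replace $h$ by $\min(h,2M+2)$.

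    The algorithm guesses the products, each of which has at most $M$ atoms. To test~\eqref{eq:prod}, it builds an NFA for $\down(P_i\cap L_i)$, say with $q$ states. It turns $P_{i-1}$ into a word $z\in P_{i-1}$ by replacing each atom $\{a,\eps\}$ by $a$, and each atom $\Gamma^*$ by $\gamma^q$, where $\gamma$ lists the letters of $\Gamma$. If $z$ is accepted, then each factor $\gamma^q$ can be pumped, and downward closure gives all of $P_{i-1}$. So the inclusion holds if and only if $z$ is accepted.

    The running time is polynomial in $M$ and in the size of the input. For the last statement, we first determinize the NFA. Then $M=(2^{n+1})^{|\Sigma|}$, which is still singly exponential.
  \end{proof}

\section{Lower bounds on the complexity of the height}
  All lower bounds of this section are proved for a piecewise testable language and its complement. The bounds for DFAs therefore apply also to two DFAs, and to two NFAs, that have no infinite tower.

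\subsection{DFAs over a fixed alphabet}
  \begin{thm}\label{thm:np}
    Given a binary DFA for a finite language $L$ and a number $h$, deciding whether $\lev(L)\ge h$ is NP-complete.
  \end{thm}
  \begin{proof}
    Let $G$ be a graph on $[1,r]$. Let $L$ consist of the words $a^{2j}bx$, where $j\in[1,r]$ and $x\in\{a,b\}^r$ has $b$ at position $j$ and $a$ at all neighbors of $j$. This language has a DFA with $O(r^2)$ states.

    If $a^{2j}bx\preq a^{2j'}bx'$, then $x\preq x'$, and hence $x=x'$. Thus the words of $L$ in a tower have the same $x$, and their indices $j$ are distinct and form an independent set. Conversely, let $x$ have $b$ exactly on an independent set $I$. The words $a^{2j}bx$ and $a^{2j+1}bx$ for $j\in I$, ordered by length, form a tower. So $\lev(L)$ is twice the independence number of $G$. The upper bound is Theorem~\ref{thm:upper}.
  \end{proof}

\subsection{DFAs over a growing alphabet}
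  We want a tower to move two heads along a word of exponential length, one step at a time, while the DFA checks the letters under the heads. The DFA cannot bound the length of this word, so further letters can be inserted at every step. The main point is to force both heads to visit the same letters nevertheless.

  We use a one-dimensional form of the tiling problem. A \emph{constraint system} $\Sy=(T,k,W,\R)$ consists of a finite set $T$ of \emph{tiles}, a number $k$ in unary, a number $W\in[1,2^k-2]$, and a DFA $\R$ whose letters are the tiles and the digits $0$ and $1$. We put $N=2^k$, and we write $\bin(y)$ for the $k+1$ binary digits of $y$, least significant first. A map $\tau\colon[1,N+W]\to T$ \emph{satisfies $\Sy$ at} $y\in[2,N]$ if $\R$ accepts
  \[
    \bin(y)\;\tau(y-1)\;\tau(y)\;\tau(y+W).
  \]
  It is a \emph{solution} if it satisfies $\Sy$ at every $y\in[2,N]$.

  \begin{lem}\label{lem:tiling}
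    Deciding whether a constraint system has a solution is NEXPTIME-hard.
  \end{lem}
  \begin{proof}
    The following problem is NEXPTIME-complete~\cite{Furer,Papadimitriou}. Given tiles $T$, horizontal and vertical compatibility relations on $T$, a tile $t$, and $m\ge1$ in unary, decide whether the $2^m\times2^m$ square has a compatible tiling with $t$ in its first corner. Put $W=2^m$ and $k=2m+1$. For $i,j\in[0,W-1]$, represent row $i$ and column $j$ by $y=2+iW+j$. At this $y$, we require horizontal compatibility of $\tau(y-1)$ and $\tau(y)$ if $j>0$, vertical compatibility of $\tau(y)$ and $\tau(y+W)$ if $i<W-1$, and $\tau(y)=t$ if $y=2$. We require nothing at larger $y$. The DFA $\R$ only has to compare $y$, and its $m$ lowest digits, with constants, so it has polynomial size.
  \end{proof}

  Fix a constraint system $\Sy$, and let $\Delta=[0,k]\times T$. The first component of a letter is its \emph{label}, and the second is its tile. An occurrence of a letter in $v\in\Delta^*$ is a \emph{record} if its label is larger than all labels before it. The word $v$ is \emph{proper} if every other occurrence is preceded by a strictly larger label. The \emph{value} of $v$ is
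  \[
    \val(v)=\sum\{2^i\mid i \text{ is the label of a record of } v\}.
  \]
  For instance, a word with the labels $1,0,0,3,2$ is proper and has value $10$, whereas a word with the labels $1,0,1$ is not proper. Proper words are essentially the mirror images of the words of the nondeterministic counter in~\cite[Theorem~9]{HMT}. In this direction, they can be recognized deterministically.

  Let $\nu(y)$ be the exponent of the largest power of two dividing $y$. The first letter of a word of value $y>0$ is the record with the least label, so its label is $\nu(y)$.

  \begin{lem}\label{lem:rec}
    Let $u$ be obtained from a proper word $v$ by deleting letters. If no record is deleted, then $u$ is proper and has the same records as $v$. Otherwise, $\val(u)<\val(v)$.
  \end{lem}
  \begin{proof}
    Each occurrence in $v$ that is not a record is preceded by a record with a larger label. This gives the first claim. For the second, let $c$ be the last deleted record, and let $i$ be its label. Write $v=v_1v_2$, where $v_2$ begins with the next record, or is empty if there is none. Since $v$ is proper, all occurrences in $v_1$ other than $c$ have labels smaller than $i$. Hence the records of $u$ that lie in $v_1$ contribute less than $2^i$ to $\val(u)$. In $v_2$, the two words have the same records, by the argument for the first claim.
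  \end{proof}

  Let $\Sigma=\Delta\cup\{\st\}$. With a word $w\in\Sigma^*$ containing $\st$, we associate three words over $\Delta$:
  \begin{itemize}
    \itemsep0pt
    \item $\pi_0(w)$ is $w$ with all stars erased;
    \item $\pi_1(w)$ is the part of $w$ after the first star, with all stars erased;
    \item $\pi_2(w)$ is $\pi_1(w)$ without its first letter, and it is empty if $\pi_1(w)$ is.
  \end{itemize}
  Once an embedding of $w$ into $w'$ is fixed, we regard $w$ as a set of occurrences of $w'$ and write $w\subseteq w'$. It follows from the definitions that
  \begin{equation}\label{eq:views}
    w\subseteq w'\quad\text{implies}\quad \pi_j(w)\subseteq\pi_j(w')\quad\text{for } j=0,1,2.
  \end{equation}

  The language $L_\Sy$ consists of the words $w$ that contain $\st$ and satisfy the following conditions, where $x=\val(\pi_0(w))$ and $y=\val(\pi_1(w))$.
  \begin{enumerate}[(C1)]
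    \itemsep0pt
    \item The words $\pi_0(w)$, $\pi_1(w)$, $\pi_2(w)$ are proper, and $\val(\pi_2(w))=y-1$.
    \item Both $y$ and $x-W$ belong to $[2,N]$, and they are congruent modulo $4$.
    \item The DFA $\R$ accepts $\bin(y)\,t_2\,t_1\,t_0$, where $t_j$ is the tile of the first letter of $\pi_j(w)$.
  \end{enumerate}

  \begin{lem}\label{lem:dfa}
    A DFA for $L_\Sy$ can be computed from $\Sy$ in polynomial time.
  \end{lem}
  \begin{proof}
    For each of the three words $\pi_j(w)$, the DFA stores the first letter and the largest label seen so far, initially $-1$. It rejects if the next label equals the stored maximum, which tests properness. When the maximum grows from $i$ to $i'$, the next binary digits of the value are $0^{i'-i-1}1$. At the end of the input, the remaining digits are zeros. The digits of the three values can thus be passed, least significant first, to automata of polynomial size. In this way, we check (C2) and run $\R$ for (C3).

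    It remains to check that $\val(\pi_2(w))=y-1$. Let $i$ be the first label of the proper word $\pi_1(w)$. No record of $\pi_2(w)$ has label $i$, and its records with labels above $i$ are the remaining records of $\pi_1(w)$. So the equality says that the $i$ lowest digits of $\val(\pi_2(w))$ are ones. Altogether, a state has a constant number of components, each of polynomial range.
  \end{proof}

  We now describe the intended towers. For a map $\tau\colon[1,N+W]\to T$, let $c_i=(\nu(i),\tau(i))$. For $y\in[2,N]$, define
  \[
    w_y(\tau)=c_{y+W}\cdots c_{y+2}\,c_{y+1}\;\st c_y\;\st c_{y-1}\cdots\st c_1,
  \]
  and let $w'_y(\tau)$ be $w_y(\tau)$ with one more star, inserted just before $c_{y+1}$. Then
  \[
    w_2(\tau)\preq w'_2(\tau)\preq w_3(\tau)\preq w'_3(\tau)\preq\dots\preq w_N(\tau)\preq w'_N(\tau).
  \]
  For $W=1$, with the tiles omitted, this chain begins with $0\st1\st0$, \ $\st0\st1\st0$, \ $2\st0\st1\st0$, \ $\st2\st0\st1\st0$.

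  \begin{lem}\label{lem:intended}
    We have $w_y(\tau)\in L_\Sy$ if $\tau$ satisfies $\Sy$ at $y$, and $w'_y(\tau)\notin L_\Sy$ in any case.
  \end{lem}
  \begin{proof}
    The word $c_ic_{i-1}\cdots c_1$ is proper and has value $i$. This follows by induction on $i$. Indeed, with $i'=i-2^{\nu(i)}$, the letters strictly between $c_i$ and $c_{i'}$ have labels below $\nu(i)$, and either $i'=0$ or $\nu(i')>\nu(i)$. Hence the three words associated with $w_y(\tau)$ are proper, have the values $y+W$, $y$, $y-1$, and begin with $c_{y+W}$, $c_y$, $c_{y-1}$. The word $w'_y(\tau)$ violates the congruence in (C2).
  \end{proof}

  \begin{lem}\label{lem:level}
    If $\Sy$ has a solution, then $\lev(L_\Sy)=2N-2$. Otherwise, $\lev(L_\Sy)\le 2N-4$.
  \end{lem}
  \begin{proof}
    Define the \emph{index} of $w\in L_\Sy$ as $(x-W+y)/2$. By (C2), it is an integer in $[2,N]$. Suppose that $w\subseteq z\subseteq w'$ with $w,w'\in L_\Sy$. By~\eqref{eq:views} and Lemma~\ref{lem:rec}, neither $x$ nor $y$ decreases from $w$ to $w'$. If the indices are equal, then $\val(\pi_j(w))=\val(\pi_j(w'))$ for all three $j$. So $\pi_j(w)$ contains all records of $\pi_j(w')$, and hence $\pi_j(z)$ does too. By Lemma~\ref{lem:rec}, each $\pi_j(z)$ is then proper and has the same value and first letter as $\pi_j(w')$. Thus $z\in L_\Sy$.

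    Consequently, the words of $L_\Sy$ in a tower between $L_\Sy$ and its complement have strictly increasing indices. There are at most $N-1$ of them, so $\lev(L_\Sy)\le2N-2$. If $\Sy$ has a solution, then Lemma~\ref{lem:intended} gives equality.

    Now assume that $\lev(L_\Sy)>2N-4$. Then there are words $z_2\subseteq z_3\subseteq\dots\subseteq z_N$ in $L_\Sy$ such that $z_y$ has index $y$. We regard all of them as sets of occurrences of $z_N$, and we extract a solution in three steps.

    \emph{The heads advance together.} For $z_2$, both numbers in (C2) equal $2$. From one word to the next, their increments are nonnegative, have sum $2$, and are congruent modulo $4$. So both increments are $1$. Therefore
    \[
      \val(\pi_0(z_y))=y+W,\qquad \val(\pi_1(z_y))=y,\qquad \val(\pi_2(z_y))=y-1 .
    \]
    Let $a_{y+W}$ be the first occurrence of $\pi_0(z_y)$, let $b_y$ be the first occurrence of $\pi_1(z_y)$, and let $b_1$ be the first occurrence of $\pi_2(z_2)$. Both $a_i$ and $b_i$ have label $\nu(i)$ whenever they are defined. Since the first letter of a word is a record, Lemma~\ref{lem:rec} yields the following fact:
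    \begin{equation}\label{eq:first}
      \text{if $u\subseteq v$, $v$ is proper, and $\val(u)=\val(v)>0$, then $u$ and $v$ begin with the same occurrence.}
    \end{equation}

    \emph{The second head does not jump.} We claim that $\pi_2(z_y)$ begins with $b_{y-1}$. For $y=2$, this is the definition. For $y\ge3$, we have $\pi_1(z_{y-1})\subseteq\pi_1(z_y)$. If $b_y$ belonged to $\pi_1(z_{y-1})$, it would be its first occurrence, which is impossible because $\nu(y)\ne\nu(y-1)$. Hence $\pi_1(z_{y-1})\subseteq\pi_2(z_y)$, and~\eqref{eq:first} proves the claim.

    \emph{The heads visit the same occurrences.} We show by downward induction that $a_i=b_i$ for all $i\in[W+2,N]$. Both $a_N$ and $b_N$ have the largest label $k$, which occurs at most once in the proper word $\pi_0(z_N)$. So $a_N=b_N$. Let $a_i=b_i$ for some $i\ge W+3$, and consider $u=\pi_0(z_{i-W-1})$. It is contained in $\pi_0(z_{i-W})$, which begins with $a_i$. Since $\nu(i)\neq\nu(i-1)$, all occurrences of $u$ lie strictly to the right of $a_i=b_i$. They also belong to $z_i$, and thus $u\subseteq\pi_2(z_i)$. Both words have value $i-1$. By~\eqref{eq:first} and the previous step, $a_{i-1}=b_{i-1}$.

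    We can now define $\tau(i)$ as the tile of $b_i$ for $i\le N$, and as the tile of $a_i$ for $i\ge W+2$. The two definitions agree where both apply. Condition (C3) for $z_y$ says that $\tau$ satisfies $\Sy$ at $y$, so $\tau$ is a solution.
  \end{proof}

  \begin{thm}\label{thm:main}
    Given a DFA for a language $L$ and a number $h$ in binary, deciding whether $\lev(L)\ge h$ is NEXPTIME-complete. The lower bound holds even if $L$ is piecewise testable.
  \end{thm}
  \begin{proof}
    The upper bound is Theorem~\ref{thm:upper}. For the lower bound, combine Lemmas~\ref{lem:tiling}, \ref{lem:dfa} and~\ref{lem:level}, with $h=2N-2$. The language $L_\Sy$ has finite level, so it is piecewise testable.
  \end{proof}

  Together with the time hierarchy theorem and Lemma~\ref{lem:diff}, this gives an unconditional lower bound.

  \begin{cor}
    There is $\delta>0$ such that no algorithm running in time $O(2^{n^{\delta}})$ on inputs of size $n$ computes the maximal height of a tower between two DFAs without an infinite tower. The same holds for the least number of terms in a difference representation of a separator.
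  \end{cor}

  The gap in Lemma~\ref{lem:level} is small compared with the height, which suggests the following question.

  \begin{oprob}\label{op1}
    Is it NEXPTIME-hard to approximate the level of a piecewise testable language, given by a DFA, within a factor of two?
  \end{oprob}

\subsection{NFAs over a fixed alphabet}
  If the complement of a language is given only implicitly, by an NFA for the language itself, then two letters are enough.

  \begin{thm}\label{thm:nfa}
    Given a binary NFA for a cofinite language $L$ and a number $h$ in binary, deciding whether $\lev(L)\ge h$ is NEXPTIME-complete.
  \end{thm}
  \begin{proof}
    Let $\Sy$ be a constraint system. For a map $\tau$ and $y\in[2,N]$, consider the word
    \[
      \prod_{i=1}^{N+W}\bin(i)\;\tau(i)\;e_i\;f_i ,
    \]
    where the \emph{marks} $e_i,f_i\in\{0,1\}$ are given by $e_i=1$ if and only if $i\le y$, and $f_i=1$ if and only if $i\le y+W$. We encode this word over $\{a,b\}$. Number the digits and the tiles by $0,\dots,q$. Replace the digit or tile numbered $j$ by $ba^jba^{q-j}$, and replace a mark $e$ by $ba^e$. Call the result $v_y(\tau)$. Let $K$ be the finite set of all $v_y(\tau)$ such that $\tau$ satisfies $\Sy$ at $y$.

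    The language $L=\overline K$ has an NFA of polynomial size, by the usual method of guessing an error. All blocks consist of $k+4$ symbols, so an automaton can decode its input while counting within a block. It checks deterministically that the input decodes into blocks, that the first and last addresses are $1$ and $N+W$, and that the pairs $e_if_i$ form a word of $(11)(11)^+(01)^+(00)^*$. It also runs $\R$ on the last address with $e_i=1$, the last two tiles with $e_i=1$, and the last tile with $f_i=1$. Two conditions remain. Each address must exceed the previous one by $1$, and the last address with $f_i=1$ must exceed the last address with $e_i=1$ by $W$. To detect a violation, the NFA guesses the two addresses and a digit position, possibly that of the final carry. It computes this digit of the sum while reading the first address, and compares it with the second address.

    All words $v_y(\tau)$ have the same number of letters $b$. An embedding of one into another therefore matches these letters in order, and no block of letters $a$ gets shorter. So $v_y(\tau)\preq v_{y'}(\tau')$ holds if and only if $\tau=\tau'$ and $y\le y'$. Hence a tower containing $N-1$ words of $K$ yields a solution. Conversely, the length of $v_y(\tau)$ is $2y$ plus a constant. If $\tau$ is a solution, then inserting one letter at a time from $v_2(\tau)$ to $v_N(\tau)$, and one more at the end, gives a tower of height $2N-2$ starting in $K$. By~\eqref{eq:compl}, the system has a solution if and only if $\lev(L)\ge2N-1$. The upper bound is Theorem~\ref{thm:upper}.
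  \end{proof}

\section{Lower bound on the size of optimal separators}
  Consider two $n$-state NFAs without an infinite tower. Their towers have height $O(n^{|\Sigma|})$~\cite{HMT}. By Lemma~\ref{lem:diff}, they have a separator with the least possible number of terms in which every term has an NFA of at most doubly exponential size. We show that the double exponential cannot be avoided, even for a language and its complement.

  \begin{thm}\label{thm:size}
    For every $m\ge1$, there is a piecewise testable language $L$, accepted by a DFA with $m^{O(1)}$ states over $O(m)$ letters, such that every difference representation of $L$ with the least number of terms has a term for which every NFA has at least $2^{2^m}$ states.
  \end{thm}
  \begin{proof}
    We use a constraint system whose early constraints say that two strings are equal, and whose late constraints say that they differ. Let $r=2^m$, $W=2r$, $k=2m+3$, $I=[2,r+1]$, and $E=W(W+1)$. Then $E+r+1\le N$. Let $T=\{0,1\}^3$, and write $\tau=(\alpha,\beta,f)$. The system $\Sy$ requires the following at $y\in[2,N]$.
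    \begin{enumerate}[(i)]
      \itemsep0pt
      \item $\alpha(y+W)=\alpha(y)$ and $\beta(y+W)=\beta(y-1)$.
      \item If $y\in I$, then $\alpha(y)=\beta(y)$.
      \item If $y-E\in I$ and $\alpha(y)=\beta(y)$, then $f(y)=f(y-1)$. Moreover, $f(y-1)=0$ if $y=E+2$, and $f(y)=1$ if $y=E+r+1$.
    \end{enumerate}
    A DFA $\R$ of size polynomial in $m$ expresses these conditions. By (i), $\alpha$ repeats with period $W$ and $\beta$ with period $W+1$, and both periods divide $E$. Condition (iii) can be met by a choice of $f$ on $[E+1,E+r+1]$ exactly when $\alpha(E+i)\ne\beta(E+i)$ for some $i\in I$. This contradicts (ii), so $\Sy$ has no solution.

    Let $L=L_\Sy$, and let $U_1\supseteq\dots\supseteq U_h$ be a difference representation of $L$ with $h=\lev(L)$. Lemma~\ref{lem:level} gives $h\le2N-4$. Put $p=rW+1$, and note that $r+1\le p$ and $p+W\le E$.

    For each $\xi\colon I\to\{0,1\}$, choose a map $\tau_\xi$ in which $\alpha$ has period $W$, $\beta$ has period $W+1$, and both agree with $\xi$ on $I$. This map satisfies $\Sy$ at all $y\le p$. By Lemma~\ref{lem:intended}, the word $w_p(\tau_\xi)$ is the last word of a tower of height $2p-3$ starting in $L$, so it belongs to $U_{2p-3}$. Write $w_p(\tau_\xi)=u_\xi v_\xi$, where $u_\xi=c_{p+W}\cdots c_{p+r+1}$ consists of the first $r$ letters.

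    Let $\xi\ne\eta$. Define $\tau$ as $\tau_\xi$ on $[1,p+r]$ and as $\tau_\eta$ on $[p+r+1,p+W]$, and extend $\alpha$ and $\beta$ by (i) for $y>p$. For $i\in I$, we have $rW+i\in[p+1,p+r]$ and $r(W+1)+i\in[p+r+1,p+W]$. Hence
    \[
      \alpha(E+i)=\alpha(rW+i)=\xi(i)\qquad\text{and}\qquad\beta(E+i)=\beta(r(W+1)+i)=\eta(i).
    \]
    We can therefore extend $f$ so that $\tau$ satisfies $\Sy$ at all $y>p$. By Lemma~\ref{lem:intended}, the word $w'_p(\tau)$ is the first word of a tower of height $2(N-p)+1$. So its rank is at most $h-2(N-p)\le2p-4$. Since $u_\eta v_\xi=w_p(\tau)\preq w'_p(\tau)$, we get $u_\eta v_\xi\notin U_{2p-3}$.

    In an NFA for $U_{2p-3}$, fix an accepting path for each word $u_\xi v_\xi$. The states reached on these paths after $u_\xi$ are pairwise distinct, and there are $2^r$ choices of $\xi$.
  \end{proof}

\section{Towers of prefixes}
  If two NFAs with $n_1$ and $n_2$ states have no infinite tower of prefixes, then their towers of prefixes have height less than $2^{n_1+n_2-1}$~\cite[Corollary~23]{HMT}. The matching construction in~\cite{HMT} is a binary counter with one state and one letter for each bit. Encoding the letters in binary multiplies the number of states. To avoid this, we store many bits on one cycle of states and let them share a decoder. Rotating cycles of states were used by Fleischer and Kufleitner~\cite{FK} to obtain long chains of $\mathcal R$-classes over a fixed alphabet. The difficulty here is to exclude infinite towers, since a shifted input could turn a low bit into a high one. Each automaton will therefore contain a clock that prevents such shifts in the other automaton.

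  \begin{thm}\label{thm:prefix}
    There is a constant $C$ with the following property. Let $n_1,n_2\ge2$, $n=n_1+n_2$, and $\mu=\min(n_1,n_2)$. There are binary NFAs with at most $n_1$ and $n_2$ states that have no infinite tower of prefixes, and have a tower of prefixes of height at least
    \[
      2^{\,n-C\left(\sqrt{n\log n}\;+\;(n\log n)/\mu\right)} .
    \]
  \end{thm}

  The construction has parameters $J_1,J_2\ge1$, a number $r$ with $J_1+J_2\le2^r$, and a number $s\ge\ell+3$, where $\ell=2r+4$. Put $d=s-\ell-2$. For $j\in[1,J_1+J_2]$, choose pairwise distinct words of length $\ell$ of the form
  \[
    \gamma_j=bbb\,a\,e_1\,a\,e_2\cdots a\,e_r\,a,\qquad e_1,\dots,e_r\in\{a,b\}.
  \]
  The NFA $\A$ contains the \emph{tracks} $1,\dots,J_1$, and the NFA $\B$ contains the tracks $J_1+1,\dots,J_1+J_2$. Track $j$ consists of the following parts.
  \begin{itemize}
    \itemsep0pt
    \item States $c_{j,0},\dots,c_{j,s-\ell}$, with transitions from $c_{j,i}$ to $c_{j,i+1}$ under both letters. The states $c_{j,1},\dots,c_{j,d}$ are called \emph{cells}.
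    \item A deterministic decoder that starts in $c_{j,s-\ell}$ and reads a \emph{window} of $\ell$ letters. If the window is $\gamma_j$, then the decoder ends in a state $g_j$. If the window is $b^\ell$ and the track belongs to $\A$, then it blocks. Otherwise, it ends in $c_{j,0}$.
    \item Transitions under $a$ from $g_j$ to $g_j$, to $c_{j,0}$, and to every cell of every track $j'<j$ of the same automaton.
  \end{itemize}
  The decoder remembers how many letters it has read, and whether they form a prefix of $\gamma_j$, a power of $b$, or neither. It needs at most $3(\ell-1)$ inner states, so a track has at most $s+2\ell$ states.

  The \emph{clock} of $\A$ is a cycle $p_0,\dots,p_{s-1}$ that reads $b$ from $p_0$ and any letter from the other states. A path labeled $b^{2s}$, which branches only in its last transition, leads from $p_0$ to every cell of $\A$. The initial state of $\A$ is $p_0$, and the accepting states are its states $g_j$.

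  The clock of $\B$ is a cycle $q_0,\dots,q_{s-1}$ that reads $b$ from $q_0$, $a$ from $q_1$, and any letter from the other states. A path labeled $b^{2s}$, with shared inner states, leads from every state $g_j$ of $\B$ to $q_0$. The initial states of $\B$ are its cells, and its only accepting state is $q_1$.

  The two automata have at most $J_1(s+2\ell)+3s$ and $J_2(s+2\ell)+3s$ states. Their languages are disjoint, because $\A$ accepts only words ending with $a$, and $\B$ only words ending with $b$.

  \begin{lem}\label{lem:high}
    There is a tower of prefixes between $L(\A)$ and $L(\B)$ of height $2(2^{J_1d}-1)(2^{J_2d}-1)$.
  \end{lem}
  \begin{proof}
    Order the cells of each automaton lexicographically. The \emph{frame} of a cell $c_{j,i}$ is the word
    \[
      F_{j,i}=b\,a^{s-1-\ell-i}\,\gamma_j\,a^i .
    \]
    It has length $s$, begins with $ba$, and contains the factor $bbb$ exactly once. If a word of length $s$ is read from $c_{j,i}$, then the window is the factor that ends $i$ letters before the end of the word. This has two consequences.
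    \begin{itemize}
      \itemsep0pt
      \item Under its own frame, $c_{j,i}$ reaches $g_j$ and every smaller cell of its automaton. Indeed, it enters $g_j$ just before the suffix $a^i$. It can stay there, leave for $c_{j,0}$ on any of the $i$ letters, or leave for a lower track on the last one.
      \item Under the frame of any other cell of either automaton, $c_{j,i}$ returns to itself. A cell of $\B$ also returns to itself under $b^s$.
    \end{itemize}
    Number the cells of one automaton by $1,\dots,M$ in increasing order. Let $Z_0$ be the empty sequence, and let $Z_t=Z_{t-1},t,Z_{t-1}$. Suppose that the cells $1,\dots,t$ are active, and that we read the $2^t-1$ frames listed in $Z_t$. Then each frame is read when its cell is active. This follows by induction on $t$: cell $t$ stays active during the first copy of $Z_{t-1}$, and its frame activates the cells $1,\dots,t-1$ for the second copy. The same is true if, between the frames, we insert words under which all cells return to themselves.

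    Let $z$ be the concatenation of the frames of $\A$ listed in $Z_{J_1d}$. Let $w$ be the concatenation of the words $F\,b^{2s}\,z$, where $F$ runs through the frames of $\B$ listed in $Z_{J_2d}$. Along $w$, the state $p_0$ is active after every multiple of $s$ letters, and some state $g_j$ of $\B$ is active after each $F$. So $q_0$ and all cells of $\A$ are active at the beginning of each copy of $z$. For every frame in this copy, $\B$ accepts the prefix of $w$ that ends with the first letter of the frame, and $\A$ accepts the prefix that ends with its last letter.
  \end{proof}

  To exclude infinite towers, we run the automata on infinite words. \emph{Time} $t$ is the moment when $t$ letters have been read. An infinite word is \emph{clocked} if there is $\theta\ge0$ such that its letter number $\theta+fs+1$ is $b$ for every integer $f\ge0$.

  \begin{lem}\label{lem:stop}
    Let $\A$ or $\B$ read a clocked word, and suppose that its tracks are entered from states outside the tracks at only finitely many times. Then each of its states $g_j$ is active at only finitely many times.
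  \end{lem}
  \begin{proof}
    Say that track $j$ \emph{fires} at time $t$ if its decoder enters $g_j$ at that time. The only self-loop in $g_j$ is under $a$, and the word is clocked. So it suffices to show that each track fires finitely often. Suppose not. Take the largest $j$ that fires infinitely often, and the least $\varphi\in[1,s]$ such that it fires at infinitely many times of the form $t=\theta+fs+\varphi$. From some time on, track $j$ is not entered from any state outside it. We consider only sufficiently large times $t$ of this form.

    We claim that $c_{j,0}$ is not entered from $g_j$ at time $t$. Otherwise, the track fired at some time $t'<t$, and the letters numbered $t'+1,\dots,t$ are all $a$. Since letter number $\theta+fs+1$ is $b$, we have $t'=\theta+fs+\varphi'$ with $1\le\varphi'<\varphi$. For large $t$, this contradicts the choice of $\varphi$.

    Hence $c_{j,0}$ is active at time $t$ only if it was active at time $t-s$ and the track does not fire at time $t$. Also, the track fires at time $t$ only if $c_{j,0}$ was active at time $t-s$. After one firing at a large time $t$, the state $c_{j,0}$ is therefore inactive at all times $t,t+s,t+2s,\dots$, and the track never fires again at such a time. This is a contradiction.
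  \end{proof}

  \begin{lem}\label{lem:finite}
    There is no infinite tower of prefixes between $L(\A)$ and $L(\B)$.
  \end{lem}
  \begin{proof}
    Since the languages are disjoint, such a tower would give an infinite word $w$ with infinitely many prefixes in each of them. No path within the clock of $\B$ is labeled $b^{2s}$. The same holds for the tracks of $\A$: the states $g_j$ have no transition under $b$, and from any other state, a full window $b^\ell$ is read within $s+\ell$ letters.

    Suppose first that $b^{2s}$ occurs at infinitely many positions of $w$. If the clock of $\A$ ever blocked, then the tracks of $\A$ would be entered only finitely often. A later factor $b^{2s}$ would empty them, and $\A$ would accept no further prefix. So this clock runs forever, and $w$ is clocked. The tracks of $\B$ are never entered from outside. By Lemma~\ref{lem:stop}, its states $g_j$ are active only finitely often, and so its clock is entered only finitely often. A later factor $b^{2s}$ empties this clock, and $\B$ accepts no further prefix, a contradiction.

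    Suppose now that $b^{2s}$ occurs at finitely many positions. Then both the clock of $\B$ and the tracks of $\A$ are entered from outside only finitely often. Since $\B$ accepts infinitely many prefixes, one of the finitely many runs in its clock continues forever. Thus $w$ is clocked. By Lemma~\ref{lem:stop}, $\A$ accepts only finitely many prefixes, again a contradiction.
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:prefix}]
    Let $r=\lceil\log n\rceil$, $\ell=2r+4$, and $s=\min\bigl(\lfloor\mu/6\rfloor,\lceil\sqrt{n\log n}\,\rceil\bigr)$. If $s<\ell+3$, then $\mu=O(\log n)$ or $n=O(1)$. For large $C$, the claimed height is then at most one, and the languages $\{\eps\}$ and $\{a\}$ suffice. Otherwise, let $J_i=\lfloor(n_i-3s)/(s+2\ell)\rfloor$ for $i=1,2$. Since $s+2\ell\le3s\le n_i-3s$, we have $J_i\ge1$, and the automata have at most $n_1$ and $n_2$ states. Moreover,
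    \[
      J_id=J_i(s+2\ell)-J_i(3\ell+2)\ge n_i-6s-4\ell n_i/s .
    \]
    Lemma~\ref{lem:high} gives a tower of height at least $2^{(J_1+J_2)d-1}\ge2^{\,n-12s-4\ell n/s-1}$, which is the required bound. Lemma~\ref{lem:finite} completes the proof.
  \end{proof}

  \begin{cor}\label{cor:prefix}
    Fix an alphabet with at least two letters, and let $\min(n_1,n_2)/\log(n_1+n_2)$ tend to infinity. The maximal height of a tower of prefixes between NFAs with at most $n_1$ and $n_2$ states and no infinite tower of prefixes is $2^{(1-o(1))(n_1+n_2)}$.
  \end{cor}

  The construction needs room for a clock in each automaton. Over a growing alphabet, two states in one of the automata are enough for an exponential height~\cite{HMT}.

  \begin{oprob}\label{op2}
    Over a fixed alphabet, what is the maximal height in Corollary~\ref{cor:prefix} if $n_2=O(\log n_1)$, and in particular if $n_2$ is constant?
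  \end{oprob}

\section{Conclusion}
  Deciding whether two regular languages have a piecewise testable separator takes polynomial time, but finding the simplest one, measured by the number of differences, is much harder. Comparing that number with a given bound is NEXPTIME-complete, and every separator attaining it may contain a term of doubly exponential size. Both statements hold already for a DFA and its complement.

  The alphabet plays different roles for the two kinds of towers. For subsequences, fixing the alphabet makes the finite height between two automata polynomial~\cite{HMT}, and it lowers the complexity from NEXPTIME to NP. For prefixes, it affects only lower-order terms of the exponent, unless one automaton is very small. We do not know whether the loss of order $\sqrt{n\log n}$ in Theorem~\ref{thm:prefix} is necessary.

\end{document}
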